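# Directed percolation near a wall: rigorous bounds and scaling relations for the surface exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed bond percolation on the square lattice is studied in the presence of a wall parallel to the growth direction. We prove a two-sided inequality, valid for every bond probability, between survival near the wall and the motion of the edge of the bulk process. We also show that, below threshold, the wall multiplies the mean cluster length and all moments of the pair connectedness and cluster size by the same factor, up to constants. This factor vanishes at least as fast as a power of $p_c-p$.

Whenever the exponents exist, it follows that $\nu_\parallel$, $\nu_\perp$ and $\Delta$ are unchanged by the wall, whereas $\beta$, $\gamma$ and $\tau$ all change. The exponent of the mean cluster length satisfies $2/5\le\gamma-\tau\le\tau_1\le\nu_\perp$. Whether $\tau_1$ is exactly 1 is not decided.

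---

Series expansions for directed bond percolation near a wall were obtained by Essam, Guttmann, Jensen and TanlaKishani [1]. Their estimates indicated that the wall changes the exponents $\beta$, $\gamma$ and $\tau$ of the percolation probability, mean size and mean length, but not the exponents of the scaling lengths and scaling size. Marking wall quantities by a subscript 1, they conjectured that $\tau_1=1$. Jensen [2] extended the moment series to order 173 and, assuming scaling and hyperscaling relations, found $\tau_1=1.00014(2)$. Those relations are supported by field theory and scaling arguments [3,4]. The rigorous theory [5,6] is enough to show that the threshold is unchanged, but we know of no proof of any of these statements about the wall exponents.

In this paper we prove inequalities which need no scaling hypothesis. Whenever the exponents exist, they give

$$
\nu_{1\parallel}=\nu_\parallel,\quad \nu_{1\perp}=\nu_\perp,\quad \Delta_1=\Delta,\quad
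\gamma_1-\tau_1=\gamma-\tau=\tfrac12(\gamma+\nu_\perp-\nu_\parallel), \tag{1}
$$

$$
\tfrac25\le\gamma-\tau\le\tau_1\le\nu_\perp,\qquad \tau_1<\tau,\qquad
\tfrac45\le\gamma_1<\gamma,\qquad \beta<\beta_1\le\beta+1. \tag{2}
$$

The last relation in (1) is the one on which the estimate of $\tau_1$ in [2] rests.

The main new step bounds survival near the wall from both sides by bulk quantities. It counts minima, as in the ballot theorem and in work on persistence [7], and uses a theorem of Andjel and Gray [8]. Restarting from the edge follows Kuczek [9]. Near the threshold we use the box-crossing theorem of Duminil-Copin, Tassion and Teixeira [6], with gluing and moment arguments adapted from undirected percolation [10,11].

We use the co-ordinates of [1]. The sites are the integer points $(t,x)$ with $t+x$ even, and the bonds from $(t,x)$ to $(t+1,x\pm1)$ are open independently with probability $p\in(0,1)$. Columns have constant $t$, rows have constant $x$, and "above" refers to larger $x$. Paths are always directed and open. In the bulk every path is *admissible*, while with the wall only paths in $x\ge0$ are. The cluster $\mathcal C$ consists of the *wet* sites, those reached from the origin by admissible paths.

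Let $\pi(t)$ and $\pi_1(t)$ be the probabilities that $\mathcal C$ reaches column $t$ without and with the wall. The percolation probability is $P=\lim\pi(t)$. For $p<p_c$ the mean length and the moments are

$$
T=\sum_{t\ge1}\pi(t),\qquad
M_{klm}=\mathbb E\Big[|\mathcal C|^{k-1}\sum_{(t,x)\in\mathcal C}t^l|x|^m\Big], \tag{3}
$$

for integers $k\ge1$ and $l,m\ge0$. The mean size is $S=M_{100}$. The scales $\xi_\parallel=M_{110}/S$, $\xi_\perp=M_{101}/S$ and $\sigma=M_{200}/S$ define the exponents $\nu_\parallel$, $\nu_\perp$ and $\Delta$. The wall versions are written $P_1$, $T_1$, $S_1$ and $M^{\rm wall}_{klm}$.

The bulk *edge* $R_t$ is the largest $x$ such that $(t,x)$ is reached from the half-line $\{(0,y):y\le0\}$. For $p>p_c$ the ratio $R_t/t$ converges almost surely to a speed $v\ge2(p-p_c)$ [5, section 3]. We put $w(n)=\mathbb E\max_{t\le n}R_t$, always evaluated at $p_c$.

Our basic inequality holds for every $p$ and $n$. With $0\to n$ denoting the event that the bulk cluster reaches column $n$, it reads

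$$
\mathbb E\big[\max(R_n,0);\,0\to n\big]\;\le\;p\sum_{t=0}^{n-1}\pi_1(t)\;\le\;\mathbb E\big[R_n-\min_{t\le n}R_t\big]. \tag{4}
$$

Above and at the threshold we shall prove

$$
vP\le pP_1\le v\qquad(p>p_c), \tag{5}
$$

$$
c\,n^{1/4}\le c'\,w(n)\pi(n)\le n\,\pi_1(n)\le C\,w(n)\qquad(p=p_c). \tag{6}
$$

Now let $\epsilon=|p-p_c|$ be small. For $p<p_c$ we shall prove

$$
M^{\rm wall}_{klm}/M_{klm}\asymp T_1/T,\qquad S\,\xi_\parallel\asymp T^2\xi_\perp, \tag{7}
$$

$$
c\,\epsilon^{-2/5}\le c'\,S/T\le T_1\le C\,\xi_\perp, \tag{8}
$$

and on the appropriate sides of $p_c$,

$$
T_1\le C\epsilon^\kappa T,\qquad P_1\le C\epsilon^\kappa P. \tag{9}
$$

Here $c,c',C$ and $\kappa<1$ are positive constants which may change from line to line. They may depend on the order of a moment, but not on $p$ or on any length. The sign $\asymp$ means that the ratio lies between two such constants. Relations (1) follow from (7). Relations (2) follow from (1), (8), (9) and the bound $P_1\ge2(p-p_c)P$ given by (5).

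Three standard facts are used throughout. Two paths which exchange order meet at a site, where one may switch from either to the other. The bulk model is invariant under reflection and time reversal. Increasing events are positively correlated, as are decreasing ones (Harris's inequality [12]).

To derive (4), call $t<n$ a *future minimum* of an integer sequence $y_0,\dots,y_n$ if $y_s>y_t$ for all $t<s\le n$. The values at these times are distinct, so there are at most $y_n-\min y$ of them. For a path there are exactly this many, namely its last visits to the rows below its endpoint.

The probability that a given site starts a path of $s$ steps lying thereafter strictly above its own row is

$$q(s)=p\,\pi_1(s-1).$$

The bonds beyond column $t$ are independent of $R_t$. Hence $(t,R_t)$ starts such a path to column $n$ with probability $q(n-t)$, and in that event $t$ is a future minimum of $R$. Summing over $t$ gives the right-hand inequality in (4).

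For the other inequality we use theorem 1.1 of [8] in the following form. Fix a site $z$, a later column, and a set $F$ of sites. Take the highest path from $z$ to that column among those lying strictly below $F$, conditioned on there being one. This path is stochastically lower than the highest unrestricted path, conditioned on there being one.

On $0\to n$ let $\Gamma$ be the highest path from the origin to column $n$. Then $\Gamma_n=R_n$, since a path from the half-line ending higher would meet $\Gamma$. Fix $t<n$ and condition on the bonds up to column $t$. For a wet site $z$ of that column, let $F_z$ consist of the wet sites above $z$ in the column and all sites reached from them. The path $\Gamma$ passes through $z$ exactly when $z$ is joined to column $n$ and $F_z$ does not reach that column.

Condition further on $F_z=F$, where $F$ does not reach column $n$. This involves only bonds leaving sites of $F$. A path from $z$ to column $n$ cannot meet $F$, so it lies strictly below $F$, and such paths use only unexamined bonds. Given also that $\Gamma$ passes through $z$, the rest of $\Gamma$ therefore has the restricted law in the theorem. Staying strictly above the row of $z$ is an increasing property of a path, and under the unrestricted law it has probability $q(n-t)/\pi(n-t)$. Averaging gives

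$$
\mathbb P(0\to n,\ t\text{ is a future minimum of }\Gamma)\le\pi(n)\,\frac{q(n-t)}{\pi(n-t)}\le q(n-t). \tag{10}
$$

Since $\Gamma$ has at least $\max(R_n,0)$ future minima, summing (10) completes the proof of (4).

To obtain (5), divide (4) by $n$ and let $n\to\infty$. The middle term tends to $pP_1$. Bounded convergence applies to the outer terms because $R$ rises by at most one at each step.

The remaining results need crossing estimates. Let $V(b,n)$ be the probability that the box $[0,n]\times[0,b]$ contains a *lengthwise* crossing, from column 0 to column $n$. Let $H(b,n)$ be the probability that it contains an *upward* crossing, from row 0 to row $b$. Theorem 1.3 and remark 2.5 of [6] provide widths $b_n\to\infty$ such that, at $p_c$, for $n\ge n_0$ and each fixed $A\geq 1$,

$$
V(b_n,n),\ H(2b_n,n)\ge c_0,\qquad V(Ab_n,n),\ H(b_n,An)\le1-c_A. \tag{11}
$$

The theorem has 3 in place of our 2, which allows us to round $b_n$ up to an even integer. We also take $n$ even. All crossing boxes will then have even corners and may be translated and reflected freely.

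The upper bounds in (11) persist for $p\le p_c$. Cutting a box into $k$ parts gives

$$
V(Ab_n,kn),\ H(kb_n,An)\le(1-c_A)^k. \tag{12}
$$

Consider the edge at $p_c$ up to time $n$. It reaches $kb_n$ with probability at most $H(kb_n,n)$. It falls below $-kb_n$ only if none of $k$ adjacent strips of width $b_n$ is crossed lengthwise, which has probability at most $(1-c_0)^k$. It reaches $b_n$ if the strip $-b_n\le x\le0$ is crossed lengthwise and $|x|\le b_n$ is crossed upwards. Thus

$$w(n)\asymp b_n\asymp\mathbb E_{p_c}\max_{t\le n}|R_t|.$$

The function $w$ is nondecreasing. It is also subadditive, because filling the half-line below the edge can only raise the later edge. Comparison of (11) and (12) gives an integer $\lambda\ge2$ with $b_{\lambda n}>2b_n$ for all even $n\ge n_0$. Therefore

$$
c\,(n'/n)^\kappa\le w(n')/w(n)\le2n'/n\qquad(1\le n\le n'). \tag{13}
$$

We shall also need

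$$
w(n)^2\ge cn. \tag{14}
$$

Lower bounds on edge fluctuations go back to [13] (see also [6]), and this one follows from another count of future minima. Work at $p_c$ and let $R^{(j)}$ be the edge from the half-line $y\le2j$. For a suitable $k\asymp w(n)$, Markov's inequality gives $\mathbb P(R^{(k)}_n>R_n)\ge\frac12$. By translation invariance,

$$g=\mathbb P(R^{(1)}_n>R_n)\ge1/(2k).$$

On the event defining $g$, a path from $(0,2)$ stays in $x\ge R_s+2$ for all $s\le n$. Determining $R$ examines no bond leaving a site above it. Hence, if $R'$ is an independent copy of the edge, the origin starts a path staying in $x\ge R'_s$ for $s\le n$ with probability at least $g$.

Put $D=R-R'$. With probability at least $p(1-p)$ we have $D_{t+1}>D_t$. After time $t+1$, the edge $R$ dominates every path from $(t+1,R_{t+1})$, while $R'$ is dominated by the edge of a refilled half-line. So $t$ is a future minimum of $D$ with probability at least $p(1-p)g$. It follows that

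$$np(1-p)g\le\mathbb E[D_n-\min D]\le Cw(n),$$

which is (14).

We next introduce a correlation length for $p\le p_c$. Fix a small $\eta<c_0/2$. Let $L$ be the least even $n\ge n_0$ for which the segment $\{0\}\times[0,b_n]$ is joined to column $n$ with probability less than $\eta$. By (11), $L=\infty$ at $p_c$, and by continuity $L\to\infty$ as $p\uparrow p_c$. It is finite for $p<p_c$ because $\pi$ then decays exponentially [5]. From now on $p$ is close to $p_c$.

For $p<p_c$, tile the plane by blocks of duration $L$ and width $k_0b_L$. Call a block *bad* if a path starting in it reaches the boundary of the $3\times3$ array of blocks around it. Such a path either crosses a strip of width $k_0b_L$ sideways within time $2L$, or traverses the last third of the array lengthwise. A block is therefore bad with probability at most

$$2(1-c_2)^{k_0}+3k_0\eta.$$

Choose $k_0$ and then $\eta$ to make this less than $(8e)^{-25}$.

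If a site $j$ blocks from the origin is wet, there is a chain of $j-1$ distinct neighbouring bad blocks starting at the origin. There are at most $8^j$ possible chains, and in any collection of blocks at least one in 25 can be selected with bond-disjoint arrays. Hence

$$
\mathbb P(\text{such a chain exists})\le Ce^{-j}. \tag{15}
$$

This remains true if a bounded number of specified blocks are declared bad in advance.

At lengths below $L$ the crossing estimates survive. We claim that there is an integer $K$ such that, for all large even $n$ with $Kn<L$, the pair $(u,b)=(Kn,b_n)$ satisfies

$$
V(2b,4u),\ H(5b,u)\ge c,\qquad V(5b,u),\ H(2b,4u)\le1-c. \tag{16}
$$

We call these pairs *scales*, and note that $b\asymp w(u)$. The upper bounds follow from (11).

For the lower bound on $H$, cover $[0,b_u]$ by intervals of width $b$. By (13) at most $CK$ are needed, with $C$ independent of $K$. A path of $u$ steps from one of them either stays in a strip of width $11b$ or crosses one of width $5b$ sideways. Since $u<L$,

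$$\eta\le CK\big[(1-c_{11})^K+2H(5b,u)\big].$$

Fixing $K$ large gives $H(5b,u)\ge c$.

For $V$ we use a zigzag similar to lemma 2.3 of [6]. Let $h$ be an even integer nearest to $\delta n$ and put $I_i=[ih,(i+1)h]$. Consider upward crossings of $[0,u]\times[0,2b]$. By (12) and (13), the probability of one lying within two consecutive intervals $I_i$ is at most

$$(u/h+1)H(2b,2h)\le C\delta^{-1}\exp(-c\delta^{-\kappa}).$$

For a small fixed $\delta$ this is less than half our lower bound on $H(2b,u)$. Hence, for some $k\ge2$, the strip $0\le x\le2b$ is crossed upwards from $I_0$ to $I_k$ with probability at least $c$.

An upward crossing from $I_i$ to $I_{i+k}$ meets a downward one from $I_{i+1}$ to $I_{i+k+1}$. Together they form an arch from row 0 to row 0. The endpoints of successive arches interlace, so by induction the start of the first is joined within the strip to the end of each. The boundedly many arches with $0\le i\le4u/h$ give a lengthwise crossing of duration $4u$, and (16) follows.

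One construction provides the gluing estimates. Let $\rho$ stand for either $\pi$ or $\pi_1$, and fix a scale. Let $E$ be the event that an admissible path inside $[0,u]\times[-2b,2b]$ joins the origin to column $u$ or to row $2b$. Let $E'$ allow row $-2b$ as well. By reflection, $\rho(u)\le\mathbb P(E')\le2\mathbb P(E)$. Define $G$ to be the increasing event that $E$ occurs together with

- lengthwise crossings $\alpha$ of $[0,4u]\times[0,2b]$ and $\alpha'$ of $[0,4u]\times[3b,5b]$;
- upward crossings of $[0,u]\times[-2b,2b]$, $[u,2u]\times[0,5b]$ and $[3u,4u]\times[0,5b]$.

On $G$ the origin is admissibly joined to $\alpha$ by time $u$. Indeed, if the path realising $E$ misses $\alpha$, it stays below $\alpha$ and runs to column $u$. The first upward crossing, after its last meeting with that path, then leads to $\alpha$.

The other two upward crossings each lead from $\alpha$ to $\alpha'$. There are thus two admissible paths from the origin to a common site of column $4u$, one passing on each side of the box

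$$B=[2u,3u]\times[2b,3b].$$

In particular,

$$
\rho(4u)\ge\mathbb P(G)\ge c\,\mathbb P(E')\ge c\,\rho(u). \tag{17}
$$

Put $\Lambda(n)=[-n,n]\times[-\lceil w(n)\rceil,\lceil w(n)\rceil]$. For $n\le L$, (17) gives

$$
\rho(2n)\ge c\,\rho(n),\qquad \mathbb P(\mathcal C\text{ reaches the boundary of }\Lambda(n))\le C\rho(n). \tag{18}
$$

For the first bound take a scale with $n/2\le u\le n$. For the second take one with $cn\le u\le n$ and $2b\le w(n)$, as (13) permits. Bounded $n$ are absorbed in the constants. In the same way, (13) and (18) let us pass from scales to all $n\le L$ in what follows.

On $G$, a path from column 0 to a site of $B$ meets one of the two enclosing paths, and it is admissible after the last such meeting. So each site of $B$ is wet with conditional probability at least $\pi(3u)$, and

$$
\mathbb E\big[\,|\mathcal C\cap B|\;\big|\;G\,\big]\ge c\,ub\,\pi(u). \tag{19}
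$$

Similarly, every path from $B$ to column $4u$ meets an enclosing path. Take a second scale $(u',b')$ with $u'\ge2u$, and define three probabilities that a path of $u'$ steps exists:

- $a_0$, for a path starting in a given segment of a column, of width $b$;
- $a_1$, for a path starting in a given segment of a row, of duration $u$, and never going below that row;
- $a_2$, for a path starting in the same row segment, without restriction.

Placing these segments on the sides of $B$ gives

$$
\pi(u')\ge c\,\pi(u)\,a_0,\qquad \rho(u')\ge c\,\rho(u)\,a_1. \tag{20}
$$

A lengthwise crossing of $[0,2u']\times[0,2b']$ passes column $u'$ in one of at most $Cb'/b$ segments of width $b$. The bonds on the two sides of that column are independent, so $(b'/b)a_0^2\ge c$. By (20),

$$
w(n')\pi(n')^2\ge c\,w(n)\pi(n)^2\qquad(1\le n\le n'\le L). \tag{21}
$$

Taking $n=1$ shows that $w\pi^2$ is bounded below on this range.

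To bound $a_1$, cross $[0,4u']\times[-2b',0]$ and $[0,4u']\times[b',3b']$ lengthwise, and cross $[u',2u']\times[-2b',3b']$ upwards. With probability at least $c$ this produces a path from column 0 to column $4u'$ whose last visit to row 0 lies in $[u',2u']$. Cover that interval by at most $2u'/u$ segments of duration $u$. The parts of the path before and after the visit share no bond, so the van den Berg–Kesten inequality [12] and time reversal give $(u'/u)\,a_1a_2\ge c$.

For every even $j$ with $u\le j\le u'/2$, a path of $u'$ steps from $[0,u]\times\{0\}$ must do one of two things. Either it crosses $[j,2j]\times[-2b_j,2b_j]$ lengthwise, or it crosses one of the boxes $[0,2j]\times\pm[b_j,2b_j]$ outwards. By (11), all three crossings are absent with probability at least $c$. For $j=u,\lambda u,\lambda^2u,\dots$ these events involve disjoint sets of bonds, whence $a_2\le C(u/u')^\kappa$. Thus $a_1\ge c(u/u')^{1-\kappa}$, and (20) gives

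$$
n'\rho(n')\ge c\,(n'/n)^\kappa\,n\rho(n)\qquad(1\le n\le n'\le L). \tag{22}
$$

We can now determine the moments for $p<p_c$. Writing $N=Lw(L)$, we show that in either geometry

$$
\sum_{t\ge1}\rho(t)\asymp L\rho(L),\qquad M_{klm}\asymp\rho(L)\,\big(N\pi(L)\big)^k L^l\,w(L)^m. \tag{23}
$$

The first lower bound follows from monotonicity. For the second, take the largest scale. The variable in (3) is at least $|\mathcal C\cap B|^k(2u)^l(2b)^m$, so (17), (19) and Jensen's inequality suffice.

For the first upper bound, (22) gives $\rho(t)\le C\rho(L)(L/t)^{1-\kappa}$ when $t\le L$. For later times, declare bad the blocks whose arrays meet $\Lambda(L)$. The events in (15) and (18) are then independent, so $\rho(jL)\le C\rho(L)e^{-j}$. These two estimates sum to $CL\rho(L)$.

For the second upper bound, expand $M_{klm}$ as a sum over $k$ wet sites $z_1,\dots,z_k$, and let $z_0$ be the origin. It is enough to treat distinct $z_0,\dots,z_k$. Coincidences lead to the same estimate with smaller $k$, which is no larger since $N\pi(L)\ge c$. The term with every site at the origin is covered because $\rho(L)N\pi(L)\ge c$. Both inequalities follow from (21) and (22).

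Let $d(z,z')$ be the largest integer $n\in[0,L]$ for which $z+\Lambda(n)$ and $z'+\Lambda(n)$ are disjoint, and put $d_i=\min_{i'\ne i}d(z_i,z_{i'})$. The boxes $z_i+\Lambda(d_i)$ are disjoint. If all the sites are wet, the origin reaches the boundary of its box and every other site is reached from the boundary of its own. Suppose that the farthest site is $j$ blocks away, and apply (15) after declaring bad the blocks whose arrays meet these boxes. Independence and (18) give

$$
\mathbb P(z_1,\dots,z_k\text{ are wet})\le Ce^{-j}\rho(d_0)\prod_{i=1}^k\pi(d_i). \tag{24}
$$

For $1\le n\le L$, at most $Cnw(n)$ sites $z'$ have $d(z,z')<n$. Along dyadic values of $n$, the quantity $n\rho(n)$ grows geometrically by (22). Both $w$ and $w\pi$ are nondecreasing up to constants, the latter by (21). So for any region $Q$ with at least $cN$ sites, and either choice of $\rho$,

$$
\sum_{z'\in Q\setminus\{z\}}\rho(d)\le C|Q|\rho(L),\qquad
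\sum_{z'\in Q\setminus\{z\}}\rho(d)\pi(d)\le C|Q|\rho(L)\pi(L), \tag{25}
$$

where $d=d(z,z')$.

The product in (24) is translation invariant. We may therefore average over the position of $z_0$ in one block. This bounds the sum of the product by $C/N$ times its sum over all $z_0,\dots,z_k$ in a region with $|Q|\asymp(j+1)^2N$.

Draw an arrow from each index to a nearest other index, breaking ties by a fixed ordering of the unordered pairs. Each component of the resulting graph consists of one mutual pair with trees leading into it. For each of the finitely many graphs, sum successively over the leaves using the first bound in (25), and then over the mutual pairs using the second. The result is at most $C|Q|^{k+1}\rho(L)\pi(L)^k$. The weight $t^l|x|^m$ is at most $C(j+1)^{l+m}L^lw(L)^m$, and the factor $e^{-j}$ makes the sum over $j$ converge. This proves (23).

The wall enters (23) only through the single factor $\rho(L)$. With or without it we have

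$$
\xi_\parallel\asymp L,\qquad \xi_\perp\asymp w(L),\qquad \sigma\asymp N\pi(L),\qquad S/T\asymp w(L)\pi(L), \tag{26}
$$

and both parts of (7) follow from (23).

We now return to the future minima to prove (6) and (8). For $p\le p_c$,

$$
c\,w(n)\pi(n)\le n\,\pi_1(n)\le C\,w(n)\qquad(1\le n\le L). \tag{27}
$$

The upper bound follows from (4) at $p_c$, since $\pi_1$ increases with $p$. For the lower bound, take the bulk event $G$ and the highest path $\Gamma$ to column $4u$. On $G$ this path lies in $x\ge3b$ from time $2u$ onwards. Its last visits to rows $0,\dots,3b-1$ are therefore future minima occurring before time $2u$. Summing (10) over these times gives

$$3b\,\mathbb P(G)\le2u\,\pi_1(2u),$$

and (17) completes the proof of (27).

By (21) and (14),

$$
w(n)\pi(n)\ge c\,w(n)^{1/2}\ge c'\,n^{1/4}\qquad(1\le n\le L). \tag{28}
$$

This proves (6). Setting $n=L$ in (27) and using (23) and (26) gives the last two inequalities of (8).

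For the first inequality of (8) we use the relative entropy method of Dewan and Muirhead [14]. The box $[0,L]\times[0,b_L]$ is crossed lengthwise with probability at least $c_0$ at $p_c$, and less than $c_0/2$ at $p$. Decide whether it is crossed by examining, column by column, the bonds leaving sites already reached from column 0. A site in column $t$ is reached with probability at most $\pi(t)$. With $y=w(L)\pi(L)$, the mean number of bonds examined at $p$ is therefore at most $CLy$, by (23).

By the chain rule, each examined bond contributes at most $C\epsilon^2$ to the relative entropy of the record at $p$ with respect to the record at $p_c$. Pinsker's inequality then gives $\epsilon^2Ly\ge c$. Since $L\le Cy^4$ by (28), we obtain $y\ge c\,\epsilon^{-2/5}$. In view of (26), this completes (8).

It remains to prove (9), for which $p$ may lie on either side of $p_c$. Consider the critical scales with $u\le\epsilon^{-1/3}$. Their boxes contain $O(u^2)$ bonds, so changing $p_c$ to $p$ alters the crossing probabilities by $O(\epsilon^{1/3})$. Thus (16) holds at $p$ for these scales.

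Fix $t\ge4\epsilon^{-1/3}$. Let $f(u)$ be the probability that the origin is joined to column $t$ by a path which stays in $x\ge0$ up to time $u$. Then $\pi_1(t)\le f(3u)\le f(u)\le\pi(t)$. Take the wall version of $E$, and let $a$ be the probability that a segment of width $b$ in column $3u$ is joined to column $t$. We claim that

$$
f(3u)\le C\,\mathbb P(E)\,a,\qquad f(u)-f(3u)\ge c\,\mathbb P(E)\,a. \tag{29}
$$

For the first bound, stop when the wall cluster first reaches column $u$ or row $2b$, which happens with probability $\mathbb P(E)$. It then goes on to reach row $2(k+1)b$ by time $3u$ with conditional probability at most $H(2b,4u)^k\le(1-c)^k$. The mean number of segments of width $b$ needed to cover it in column $3u$ is therefore at most $C\,\mathbb P(E)$. Each segment is joined to column $t$ with probability $a$, independently of the past.

For the second bound, require $E$ together with

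- an upward crossing of $[0,u]\times[-2b,2b]$;
- lengthwise crossings of $[0,2u]\times[0,2b]$, $[0,4u]\times[-3b,-b]$ and $[0,4u]\times[-6b,-4b]$;
- downward crossings of $[u,2u]\times[-3b,2b]$, $[2u,3u]\times[-6b,-b]$ and $[3u,4u]\times[-6b,-b]$;
- a path from $\{3u\}\times[-4b,-3b]$ to column $t$.

This has probability at least $c\,\mathbb P(E)\,a$. As before, the origin joins the first lengthwise crossing within $x\ge0$ by time $u$. It then descends to the second, and reaches the third by two routes which enclose the segment in column $3u$. Hence the event defining $f(u)$ occurs.

Require also that $[2u,3u]\times[0,4b]$ is not crossed lengthwise and that $[0,3u]\times[2b,4b]$ is not crossed upwards. This has probability at least $c$ and involves none of the bonds used above. It prevents any path from the origin in $x\ge0$ from reaching column $3u$, which proves (29).

Thus $f(u)\ge(1+c)f(3u)$. Iterating over a number of scales proportional to $\log(1/\epsilon)$ gives

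$$\pi_1(t)\le C\epsilon^\kappa\pi(t)\qquad(t\ge4\epsilon^{-1/3}).$$

Letting $t\to\infty$ yields the bound on $P_1$. Summing over $t$ yields $T_1\le4\epsilon^{-1/3}+C\epsilon^\kappa T$. The first term is at most $C\epsilon^{1/15}T$, since $T\ge T_1\ge c\,\epsilon^{-2/5}$. This completes (9).

Table 1 compares the bounds with the series estimates. With the bulk values quoted in [2], $\tau_1$ is confined to the interval from 0.820 to 1.097. The lower bound $2/5$ uses no numerical input, and it distinguishes bond percolation from compact percolation, for which $\tau_1=0$ [1]. If one also assumes the usual scaling law that $v$ has exponent $\nu_\parallel-\nu_\perp$, then (5) narrows the range of $\beta_1$ to about 0.637–0.913.

To conclude, we have proved that the wall leaves both scaling lengths and the scaling size unchanged up to constants. It reduces the percolation probability, mean size and mean length by at least a power of $|p-p_c|$. The mean length nevertheless diverges at least as fast as $(p_c-p)^{-2/5}$, and it lies, up to constants, between the bulk quantities $S/T$ and $\xi_\perp$. We have not proved that the exponents exist, nor the relations such as $\beta_1+\tau_1=\nu_\parallel$ which connect the two sides of $p_c$. The conjecture $\tau_1=1$ is consistent with our bounds. However, by (1) it is equivalent to $2\gamma_1=2+\gamma+\nu_\perp-\nu_\parallel$, so the numerical evidence against it in [2] no longer depends on assumed scaling relations.

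**Table 1.** Bounds on the wall exponents. The third column inserts the published bulk estimates $\gamma=2.277730$, $\nu_\parallel=1.733847$, $\nu_\perp=1.096854$ [2] and $\beta=0.2765$ [1], with $\gamma-\tau$ taken from (1).

| Exponent | Proved bounds | With bulk estimates | Series estimate |
|---|---|---|---|
| $\tau_1$ | $\gamma-\tau\le\tau_1\le\nu_\perp$ | 0.820 to 1.097 | 1.00014(2) [2] |
| $\gamma_1$ | $2(\gamma-\tau)\le\gamma_1\le\gamma-\tau+\nu_\perp$ | 1.641 to 1.917 | 1.82051(1) [2] |
| $\beta_1$ | $\beta<\beta_1\le\beta+1$ | 0.2765 to 1.2765 | 0.7338(1) [1] |
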